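\documentclass[reqno]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\S{\mathbb S}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Metrics of constant curvature on a disk with any number of corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The cone angles of a metric of curvature one on the sphere cannot be chosen freely. If there are two conical points, their angles are equal \cite{T}. Luo and Tian \cite{LT} found the restrictions when all angles are less than $2\pi$, and three conical points were treated in \cite{UY,E1}. For any number of points in unspecified positions, the answer is due to Mondello and Panov \cite{MP1}, with the borderline cases settled by Eremenko \cite{E2}.

The same question can be asked for a disk with corners whose sides have prescribed constant geodesic curvatures. Jost, Wang and Zhou \cite{JWZ} classified the metrics with two corners, found that the two angles must agree, and asked about three or more corners. G\'alvez, Jim\'enez and Mira \cite{GJM} removed all hypotheses of \cite{JWZ} except finite area. They also identified the metrics with several corners with immersed circular polygons and parametrized them by their Schwarzian derivatives. This description leaves open which angles and curvatures occur. The aim of this paper is to give an existence criterion for any number of corners.

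Write $z=s+it$. Let $n\ge3$, let $p_1<\dots<p_{n-1}$ be real, and put $p_n=\infty$. Let $\Gamma_j$ be the boundary arc of $\R^2_+$ from $p_j$ to $p_{j+1}$, with indices modulo $n$. Given $\theta\in(0,\infty)^n$ and $k\in\R^n$, we consider
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
-\Delta u=e^u&\text{in }\R^2_+,\\
\partial_tu=-\sqrt2\,k_je^{u/2}&\text{on }\Gamma_j,\\
u-2(\theta_j-1)\ln|z-p_j|&\text{is continuous at }p_j,\ j<n,\\
u+2(\theta_n+1)\ln|z|&\text{is continuous at }\infty .
\end{array}\right.
\end{equation}
The metric $\frac12e^u|dz|^2$ has curvature $1$, angle $\pi\theta_j$ at $p_j$, and geodesic curvature $k_j$ on $\Gamma_j$. In the notation of \cite{JWZ}, $\alpha_j=\theta_j-1$ and $c_j=-\sqrt2k_j$.

We call $\theta$ \emph{generic} if $\sum_{j\in I}\pm\theta_j\notin\Z$ for all signs and every nonempty set $I$ of cyclically consecutive indices. This excludes a locally finite family of hyperplanes. A \emph{move} replaces $r$ cyclically consecutive entries, say $\theta_1,\dots,\theta_r$ with $2\le r\le n-2$, by one \emph{positive} number
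\begin{equation}\label{move}
\lambda=\epsilon_1\theta_1+\dots+\epsilon_r\theta_r-(r-1)-2m,\qquad \epsilon_j=\pm1,\quad m\in\{0,1,2,\dots\}.
\end{equation}
Moves preserve genericity. We call $\theta$ \emph{admissible} if some sequence of moves, possibly empty, turns it into a triple $(\lambda_1,\lambda_2,\lambda_3)$ with
\[
D(\lambda_1,\lambda_2,\lambda_3):=1-\sum_{j=1}^3\cos^2\pi\lambda_j-2\prod_{j=1}^3\cos\pi\lambda_j>0 .
\]
There are only finitely many sequences of moves, so this is a finite test. Our main result is the following.

\begin{thm}\label{thm1}
Let $n\ge3$ and let $\theta$ be generic. The following are equivalent.
\begin{enumerate}
\item For every $k\in\R^n$, problem \eqref{P} has a solution for some position of the corners.
\item There is a spherical polygon with geodesic sides and angles $\pi\theta_1,\dots,\pi\theta_n$ in this cyclic order. That is, (1) holds for $k=0$.
\item $\theta$ is admissible.
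\end{enumerate}
\end{thm}

There is no restriction on the size of the angles or on the signs of the $k_j$. Geodesic quadrilaterals were studied in \cite{EGT}, and the generic ones were classified by Gabrielov \cite{Ga}. For $n\ge5$ we know of no earlier criterion covering angles of all sizes, even when $k=0$.

Doubling a geodesic polygon shows that the inequalities of \cite{MP1} are necessary for (2). They are not sufficient, because the cyclic order matters. Indeed, a triple near $(1,1,1)$ has $D>0$ exactly when the numbers $|\lambda_j-1|$ satisfy the strict triangle inequalities. For the generic vector $(1.03,\,0.98,\,0.92,\,0.96)$ there are four moves, and they give
\[
\big(100|\lambda_j-1|\big)_j=(1,8,4),\ (3,10,4),\ (3,2,12),\ (1,2,8).
\]
So there is no such quadrilateral. If the second and third angles are interchanged, one move gives $(3,8,6)$, and the quadrilateral exists.

For three corners we need no genericity and can count the solutions. Take $p_1=0$, $p_2=1$, and let $f_0$ be a quotient of independent solutions of the hypergeometric equation
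\begin{equation}\label{hyp}
y''+\frac14\Big(\frac{1-\theta_1^2}{z^2}+\frac{1-\theta_2^2}{(z-1)^2}+\frac{\theta_1^2+\theta_2^2-\theta_3^2-1}{z(z-1)}\Big)y=0 .
\end{equation}
Let $G$ be the symmetric $3\times3$ matrix with $G_{jj}=1$ and $G_{j-1,j}=-\cos\pi\theta_j$. Then $\det G=D(\theta)$.

\begin{thm}\label{thm2}
Let $n=3$ and $\theta\in(0,\infty)^3$. Every solution of \eqref{P} satisfies $e^u=8|f'|^2(1+|f|^2)^{-2}$, where $f$ is a M\"obius transform of $f_0$. Moreover:
\begin{enumerate}
\item If $D(\theta)>0$, there is exactly one solution for every $k$.
\item If $D(\theta)<0$, solutions exist exactly for $k$ in one of the two components of $\{k^TG^{-1}k\le-1\}$. There are two solutions for interior points of this component and one for boundary points.
\item If $D(\theta)=0$, there is a $k$ with no solution.
\end{enumerate}
\end{thm}

Our last result prescribes the positions as well. For $\epsilon\in\{\pm1\}^n$ put
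\[
\rho_\epsilon=\frac12\Big(\sum_j\epsilon_j\theta_j-n+2\Big),\qquad
d(\theta)=\sum_{\epsilon:\ \rho_\epsilon>0}\epsilon_1\cdots\epsilon_n\binom{\lfloor\rho_\epsilon\rfloor+n-2}{n-2},
\]
and write $\rho$ for $\rho_{(1,\dots,1)}$.

\begin{thm}\label{thm3}
Suppose that no $\rho_\epsilon$ is a nonnegative integer and that $d(\theta)$ is odd. Then \eqref{P} has a solution for every $k\in\R^n$ and every position of the corners.
\end{thm}

In the subcritical range $0<\rho<\min\{1,\theta_1,\dots,\theta_n\}$ we have $d=1$, and existence is due to Battaglia and Reyes-S\'anchez \cite{BR}, who allow variable curvatures. Their supercritical results require a symmetry or a multiply connected surface. Theorem \ref{thm3} requires neither.

For example, $\theta=(\frac54,\frac54,\frac54,\frac54)$ has $\rho=\frac32$ and $d=-1$, so Theorem \ref{thm3} applies. This vector is not admissible, since $D(\frac32,\frac54,\frac54)=0$. Hence genericity cannot be dropped from Theorem \ref{thm1}. For $n\ge4$ we obtain no complete criterion on the exceptional hyperplanes, and we do not determine which $k\ne0$ occur when $\theta$ is not admissible.

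To prove that admissible vectors are realized, we split corners one move at a time. This adapts the strategy of \cite{MP1} to curved sides, with a deformation lemma in the spirit of \cite{Lu}. The main issue is the converse. We describe limits of geodesic polygons by labelled trees; see \cite{MP2} for related bubbling on closed surfaces. We then have to show that a polygon with more than three corners can always be made to degenerate. The Liouville action generates the accessory parameters, a principle conjectured by Polyakov and proved in other settings in \cite{CMS,TZ}. It makes the space of polygons an exact Lagrangian submanifold, which cannot be compact by a theorem of Gromov \cite{Gr}. A minimal tree then yields the moves.

\section{Projective connections and polygons}

For a solution $u$ put $h=e^{-u/2}$ and $S=u_{zz}-\frac12u_z^2$. Liouville's formula gives
\[
e^u=\frac{8|f'|^2}{(1+|f|^2)^2},\qquad f=\frac{y_2}{y_1},\qquad h=|y_1|^2+|y_2|^2,
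\]
where $y_1,y_2$ have Wronskian $8^{-1/2}$ and solve
\begin{equation}\label{ode}
y''+\tfrac12Sy=0 .
\end{equation}
The developing map $f$ is unique up to rotations of $\S^2=\C\cup\{\infty\}$. The expressions $S\,dz^2$, $y\,dz^{-1/2}$ and $h|dz|^{-1}$ are invariant under M\"obius changes of $z$. Statements at $\infty$ refer to the coordinate $-1/z$. The next lemma is essentially contained in \cite{JWZ,GJM}.

\begin{lm}\label{lmS}
$S$ extends to a real rational function. The differential $S\,dz^2$ is holomorphic except at the corners, where $S=\frac12(1-\theta_j^2)(z-p_j)^{-2}+O(|z-p_j|^{-1})$.

Conversely, for such an $S$ and any independent solutions $y_1,y_2$ of \eqref{ode}, the function $|z-p_j|^{\theta_j-1}h$ is continuous and positive near $p_j$ in $\overline{\R^2_+}$. For fixed $\theta$ it depends continuously, in the uniform norm, on the corners, on $S$ and on the initial values of $y_1,y_2$.
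\end{lm}

\begin{proof}
The equation makes $S$ holomorphic and the boundary condition makes it real on each $\Gamma_j$, so it extends by reflection. Let $p_j=0$ and $v=u-2(\theta_j-1)\ln|z|$. As $r\to0$, the functions $v(rz)-v(0)$ tend to zero uniformly on half annuli, and their interior and boundary nonlinearities carry the factors $r^{2\theta_j}$ and $r^{\theta_j}$. By elliptic estimates they tend to zero in $C^2$. Hence $z^2S\to\frac12(1-\theta_j^2)$.

The converse follows from the Frobenius basis at $p_j$. It depends continuously on $S$, its exponents are $\frac12(1\pm\theta_j)$, and a logarithm can only accompany the larger exponent.
\end{proof}

\begin{lm}\label{lmN}
Let $y_1^l,y_2^l$ be uniformly bounded solutions of $y''+\frac12S^ly=0$ in a disk, with $S^l$ holomorphic. If $|y_1^l|+|y_2^l|\ge c>0$ at some point of a fixed compact subset, then the $S^l$ are locally uniformly bounded.
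\end{lm}

\begin{proof}
Along a subsequence, $y_1^l\to y\not\equiv0$, say. Then $S^l=-2(y_1^l)''/y_1^l$ is bounded on circles avoiding the zeros of $y$, and we apply the maximum principle.
\end{proof}

\begin{lm}\label{lmE}
Let $S\,dz^2$ be holomorphic on $\S^2$ except for poles of order at most two at points $q_j$. Suppose that $y_1,y_2$ solve \eqref{ode} and that $h=|y_1|^2+|y_2|^2\not\equiv0$ is single valued. Then there are real $s_j$ and $a_j>0$ such that, near $q_j$,
\[
h=|z-q_j|^{1-s_j}(a_j+o(1)),\qquad (z-q_j)^2S\to\tfrac12(1-s_j^2).
\]
If $y_1,y_2$ are independent, all $s_j$ are positive. If they are dependent, then
\begin{equation}\label{flat}
\sum_j(s_j-1)\in\{-2,0,2,4,\dots\}.
\end{equation}
\end{lm}

\begin{proof}
In the first case the monodromy is unitary. So the exponents at $q_j$ are real and no logarithm occurs. In particular they are distinct, and the smaller one governs $h$.

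In the second case $h=|y|^2$ for a solution $y$ with unimodular multipliers. Thus $y$ is $(z-q_j)^{(1-s_j)/2}$ times a nonvanishing holomorphic function, with $s_j$ real. If $y$ has $m$ further zeros, then counting the orders of $y\,dz^{-1/2}$ gives $m+\frac12\sum(1-s_j)=1$.
\end{proof}

We represent the circle bounding the disk $\{a|w|^2+2\operatorname{Re}(\bar bw)+c<0\}$, oriented with the disk on its left, by the vector $N=(a,b,c)\in\R^{3,1}$ normalized by $\langle N,N\rangle=|b|^2-ac=1$. M\"obius maps preserve this form. The geodesic curvature of the circle in $\S^2$ is
\begin{equation}\label{curv}
\tfrac12(a+c)=\langle N,e_0\rangle,\qquad e_0=(-1,0,-1),\quad\langle e_0,e_0\rangle=-1 .
\end{equation}
The component of $N$ orthogonal to $e_0$ points along the axis of the circle. Consecutive sides with interior angle $\pi\theta_j$ satisfy $\langle N_{j-1},N_j\rangle=-\cos\pi\theta_j$.

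By a \emph{polygon} we mean a closed disk with a metric of curvature one and sides of constant geodesic curvature. Near each corner it must be a sector $\phi_-(r)\le\phi\le\phi_+(r)$ between two circular arcs, in polar coordinates of $\S^2$ with $\phi\in\R$. We use polygons only when the $\theta_j$ are not integers or the sides are geodesic. In both cases each corner is a M\"obius image of a straight sector, so $f$ is a M\"obius transform of $\zeta^{\theta_j}$ in a local coordinate $\zeta$. By uniformization and reflection, such polygons are then the same as solutions of \eqref{P}.

Let $\nu_j\in\S^2\subset\R^3$ be the centre of the circle carrying the $j$th side. The polygon is \emph{coaxial} if the $\nu_j$ do not span $\R^3$.

\begin{lm}\label{lmD}
Let $P$ be a polygon with side lengths $\ell$, curvatures $k$ and angles $\pi\theta$.
\begin{enumerate}
\item Suppose $(\ell',k',\theta')$ is close to $(\ell,k,\theta)$ and defines a closed curve in $\S^2$, turning by $\pi(1-\theta_j')$ at its vertices. Then there is a polygon with these data, and the radii of its corner sectors have a uniform lower bound.
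\item If $P$ is not coaxial, this applies, with $k'=k$ and a suitable $\ell'$, to every $\theta'$ near $\theta$. The new polygons are not coaxial.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Rotate the new curve so that it is close to the old one. Map each old corner sector of a fixed small radius onto the new one, preserving $r$ and affinely in $\phi$. This defines a new developing map near the corners, which is $C^1$-close to $f$ on the outer halves of the sectors. Using collars of the sides and cut-off functions, extend it to the rest of $P$ as a $C^1$-small perturbation of $f$ that sends each side to the corresponding new arc. It is still an immersion, and we pull back the metric.

(2) The curve closes when its Frenet frame returns to the initial position. Travelling along the $j$th side rotates the frame about $\nu_j$. So the derivative of the final frame with respect to $\ell_j$ is a nonzero multiple of $\nu_j\in\R^3\cong\mathfrak{so}(3)$. The $\nu_j$ span, and the implicit function theorem applies.
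\end{proof}

\section{Asymptotic behavior}

In this section and the next, $k=0$, and we extend solutions evenly to $\S^2$. By the Gauss--Bonnet formula, $\int_\C e^u=8\pi\rho$.

A \emph{diagram} for $\theta\in[0,\infty)^n$ is a planar tree with leaves $1,\dots,n$ in cyclic order and inner vertices of degree at least three. Each inner vertex is called either \emph{round} or \emph{flat}, and it assigns a real label $s$ to each of its edges. We require the following.
\begin{itemize}
\item[(D1)] On the edge to leaf $j$, $|s|=\theta_j$. The two labels $s,s'$ of an inner edge satisfy $|s|=|s'|$ and $s+s'\le0$.
\item[(D2)] At a round vertex the labels are positive. In their cyclic order, they are the angles, divided by $\pi$, of a non-coaxial geodesic polygon.
\item[(D3)] At a flat vertex the labels satisfy \eqref{flat}.
\end{itemize}
A diagram is \emph{trivial} if it has only one inner vertex and this vertex is round.

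\begin{prop}\label{propL}
Every sequence of geodesic polygons with $\theta^l\to\theta\in[0,\infty)^n$ has a subsequence that determines a diagram for $\theta$. If the positions of the corners degenerate modulo M\"obius maps, the diagram is not trivial.
\end{prop}

\begin{proof}
{\bf Step 1.} In any real M\"obius coordinate we have
\begin{equation}\label{Sbd}
|S^l(z)|\le C\operatorname{dist}(z,\{p_j^l\})^{-2}.
\end{equation}
Indeed, up to a constant, $u^l$ is the logarithmic potential of $e^{u^l}$ and of point masses at the finite corners. The total variation of this measure is bounded, so $\int_{B_r}|\nabla u^l|\le Cr$ for every disk $B_r$.

Rescale a disk free of corners to $B_1$, and let $A^l$ be the mean of $\ln h^l$ on $B_1$. Poincar\'e's inequality gives $\|\ln h^l-A^l\|_{L^1(B_1)}\le C$. As $\ln h^l$ is subharmonic, $h^l\le Ce^{A^l}$ on $B_{1/2}$. Also $h^l\ge ce^{A^l}$ somewhere in $B_{1/4}$. Lemma \ref{lmN}, applied to $e^{-A^l/2}y_1^l$ and $e^{-A^l/2}y_2^l$, proves \eqref{Sbd}.

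{\bf Step 2.} After passing to a subsequence, the marked spheres converge to a stable curve of genus zero \cite{Kn}. Its dual tree is planar because the corners are real and ordered. Concretely, each inner vertex $V$ has a real M\"obius coordinate, depending on $l$, in which the corners converge to $\deg V$ distinct points, one for each edge at $V$. There is more than one inner vertex exactly when the positions degenerate.

By \eqref{Sbd} we may assume that $S^l\to S_V$ away from these points, and $S_V$ has at most double poles. Let $M^l$ be the squared norm of the initial values of $(y_1^l,y_2^l)$ at a base point. The Wronskian is fixed, so $M^l\ge c>0$. Along a subsequence $h^l/M^l$ converges to an even function $h_V$ as in Lemma \ref{lmE}. We take the numbers $s_j$ of that lemma as the labels at $V$.

If $M^l\to\infty$, the limiting solutions are dependent, and we declare $V$ flat. Otherwise a multiple of $h_V$ defines a geodesic polygon with angles $\pi s_j$, and for the moment we declare $V$ round.

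{\bf Step 3.} We verify (D1). The coefficient of the double pole is given by a contour integral, so $|s|=\theta_j$ on the edge to leaf $j$.

For an inner edge $VV'$, we may change the two coordinates by convergent M\"obius maps so that $z'=-q^l/z$ with $q^l\to0$, and the edge corresponds to $z=0$ and to $z'=0$. For small fixed $\delta$ and large $l$, the annulus between $|z|=\delta$ and $|z'|=\delta$ contains no corner. The Laurent coefficient of $dz^2/z^2$ in $S^ldz^2$ is the same in both coordinates. Hence $s^2=s'^2$.

The function $\ln(h^l/|z|)$ is also the same in both coordinates. It is subharmonic, so its circular mean is convex in $\ln|z|$. Let $l\to\infty$ and then $\delta\to0$. The slope tends to $-s$ at the outer circle and to $s'$ at the inner circle. Thus $s'\le-s$.

{\bf Step 4.} Suppose the polygon at a round vertex is coaxial. After a rotation all its sides lie on lines through $0$, so $|y_1|^2$ is single valued. Replace $h_V$ by $|y_1|^2$ and declare $V$ flat. Some positive labels may change sign, which preserves (D1).
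\end{proof}

\begin{lm}\label{lmR}
If $\theta$ is generic, every diagram for $\theta$ has a round vertex. In particular, no geodesic polygon with generic angles is coaxial.
\end{lm}

\begin{proof}
Suppose all inner vertices are flat, so that the sum of the labels at each is an integer. On a tree we can add these sums with signs chosen so that the labels of inner edges cancel. This gives $\sum_{j=1}^n\pm\theta_j\in\Z$, a contradiction. For the second claim, Step 4 turns a coaxial polygon into a diagram with a single flat vertex.
\end{proof}

\section{The corners can be made to collide}

We use Gromov's theorem \cite{Gr}: for $N\ge1$ there is no closed embedded Lagrangian submanifold of $T^*\R^N$ on which the Liouville form is exact.

\begin{prop}\label{propG}
Let $n\ge4$, let $\theta$ be generic, and suppose a geodesic polygon with angles $\pi\theta$ exists. Then $\theta$ has a nontrivial diagram.
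\end{prop}

\begin{proof}
Normalize $p_1=0$ and $p_{n-1}=1$. Then $p=(p_2,\dots,p_{n-2})$ ranges over an open simplex $\Sigma\subset\R^{n-3}$.

{\bf Step 1. The action.} Fix $p^0\in\Sigma$. Choose diffeomorphisms $\psi_p$ of $\C$, smooth in $p\in\Sigma$, that commute with conjugation, equal the identity near $\infty$, and translate a neighborhood of $p_j^0$ onto one of $p_j$. Choose an even function $\sigma^0$, smooth away from the corners, that equals $2(\theta_j-1)\ln|z-p_j^0|$ near each finite corner and $-2(\theta_n+1)\ln|z|$ near $\infty$.

For even $v^0\in H^1(\S^2)$ put $\sigma=\sigma^0\circ\psi_p^{-1}$, $v=v^0\circ\psi_p^{-1}$, $u=\sigma+v$, and
\[
J(p,v^0)=\int_\C\Big(\frac12|\nabla v|^2-v\Delta\sigma-e^u\Big).
\]
Here $\Delta\sigma$ is the pointwise Laplacian, which is smooth and compactly supported. The weight $e^\sigma$ defines an $L^q$ density on $\S^2$ for some $q>1$. Changing variables by $\psi_p$ and using the Moser--Trudinger inequality, we see that $J$ is smooth. The set $\mathcal M=\{\partial_{v^0}J=0\}$ is exactly the set of geodesic polygons with angles $\pi\theta$.

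Let $X=(\partial_{p_j}\psi_p)\circ\psi_p^{-1}$. This vector field equals $1$ near $p_j$ and $0$ near the other corners. Outside small disks around the corners we write
\[
\tfrac12|\nabla v|^2-v\Delta\sigma=\tfrac12|\nabla u|^2-\tfrac12|\nabla\sigma|^2-\operatorname{div}(v\nabla\sigma).
\]
The disks are only translated, so their contributions and the boundary terms do not vary. Differentiating the remaining integrals gives
\begin{equation}\label{dJ}
\partial_{p_j}J=b_j(p)-\int_\C\Big(4\operatorname{Re}(u_z^2X_{\bar z})+e^u\operatorname{div}X\Big),
\end{equation}
where $b_j$ does not depend on $v^0$.

On $\mathcal M$ we have $e^u=-4u_{z\bar z}$. Since $\operatorname{div}X=2\operatorname{Re}X_z$, and $\nabla X$ is supported away from the corners, integration by parts yields
\begin{equation}\label{Pol}
\partial_{p_j}J=b_j(p)+8\operatorname{Re}\int_\C SX_{\bar z}=b_j(p)-8\pi\operatorname{Res}_{p_j}S .
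\end{equation}

{\bf Step 2. Transversality.} At a point of $\mathcal M$, let $\varphi\in H^1(\S^2)$ be even with $-\Delta\varphi=e^u\varphi$. Suppose that the derivative of every $\partial_{p_j}J$ in the direction $\varphi$ vanishes. We claim that $\varphi=0$.

The function $T=\varphi_{zz}-u_z\varphi_z$ is holomorphic away from the corners and real on $\R$. Since $v,\varphi\in W^{2,q}$ for some $q>1$, their gradients lie in $L^{q'}$ for some $q'>2$. Hence $T$ is integrable near each corner, and $T\,dz^2$ has at most simple poles.

Differentiating \eqref{dJ} and integrating by parts as before gives $\operatorname{Res}_{p_j}T=0$ for $2\le j\le n-2$. So $T\,dz^2$ has at most three simple poles, and therefore vanishes.

Now $T$ represents the trace-free Hessian of $\varphi$ in the metric $g=\frac12e^u|dz|^2$. Thus $\nabla^2\varphi=-\varphi g$. On the polygon this means $\varphi=A\cdot f$ with $A\in\R^3$, where $f$ is viewed as a map into $\S^2\subset\R^3$. The Neumann condition gives $A\cdot\nu_j=0$ for all $j$. By Lemma \ref{lmR}, $A=0$.

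{\bf Step 3. The Lagrangian.} The Hessian of $J$ in $v^0$ is self-adjoint and Fredholm. By Step 2, zero is therefore a regular value of $\partial_{v^0}J$, and $\mathcal M$ is a manifold of dimension $n-3$. Consider
\[
\iota=(p,\partial_pJ):\mathcal M\to T^*\Sigma\subset T^*\R^{n-3}.
\]
A vector in the kernel of $d\iota$ has zero $p$-component, so it vanishes by Step 2. Thus $\iota$ is an immersion. It pulls the Liouville form back to $d(J|_{\mathcal M})$.

Moreover $\iota$ is injective. By \eqref{Pol} and Lemma \ref{lmS}, its value determines $S$, so two polygons with the same image have developing maps $f$ and $M\circ f$ with $M$ M\"obius. By \eqref{curv}, both $e_0$ and $M^{-1}e_0$ are orthogonal to the circles $N_j$ of $f$. These span a hyperplane, so $M^{-1}e_0=e_0$ and $M$ is a rotation. By Gromov's theorem, $\mathcal M$ is not compact.

{\bf Step 4.} Take a sequence in $\mathcal M$ with no convergent subsequence and apply Proposition \ref{propL}. Suppose the diagram were trivial. Then $p^l$, $S^l$ and the pairs $(y_1^l,y_2^l)$ would converge along a subsequence. By Lemma \ref{lmS} the functions $v^l$ would converge uniformly, and by the equation also in $H^1$. This is a contradiction.
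\end{proof}

\section{Splitting a corner}

We first construct the piece that is inserted at a corner. Let $\theta$ be generic, let $\lambda$ be given by the move \eqref{move}, and put $w_j=\epsilon_j\theta_j-1$.

\begin{lm}\label{lmF}
There are real $q_1<\dots<q_r$ and a real polynomial $Y$ of degree $m$, with simple zeros different from the $q_j$, such that
\[
Y^{-2}\prod_{j=1}^r(z-q_j)^{w_j}
\]
has zero residue at every zero of $Y$.
\end{lm}

\begin{proof}
The case $m=0$ is trivial. For $m\ge1$ the residue condition is the classical Stieltjes condition
\begin{equation}\label{St}
Y''-\sum_j\frac{w_j}{z-q_j}Y'\equiv0\pmod Y .
\end{equation}
Take $q_1=0$, $q_2=1$, and $q_j=j/\kappa$ for $j\ge3$, with $\kappa>0$ small. After multiplication by $z(z-1)$, the remainder in \eqref{St} is analytic in $\kappa$ near $0$ and in the coefficients of the monic polynomial $Y$. At $\kappa=0$ it equals $(L-\mu_m)Y$, where
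\[
L=z(z-1)\partial_z^2-\big((w_1+w_2)z-w_1\big)\partial_z,\qquad \mu_l=l(l-1-w_1-w_2).
\]
The operator $L$ is triangular on polynomials, with eigenvalues $\mu_l$. These are distinct because $w_1+w_2\notin\Z$. Hence there is a real monic solution $Y$ of degree $m$, and $L-\mu_m$ is invertible on polynomials of lower degree.

The nonzero exponents of $L-\mu_m$ at $0$ and $1$ are $1+w_1$ and $1+w_2$, which are not integers. So $Y(0)Y(1)\neq0$. The zeros of $Y$ are thus regular points of the equation, and they are simple. The implicit function theorem gives real solutions for small $\kappa>0$.
\end{proof}

\begin{prop}\label{propS}
Let $k\in\R^n$. Suppose there is a non-coaxial polygon $P$ with angles $\pi(\lambda,\theta_{r+1},\dots,\theta_n)$ and curvatures $(k_r,\dots,k_n)$. Then there is a non-coaxial polygon with angles $\pi\theta$ and curvatures $k$.
\end{prop}

\begin{proof}
Let $F$ be a primitive in $\R^2_+$ of the function in Lemma \ref{lmF}. It is meromorphic and locally univalent. It maps the intervals of $\R\setminus\{q_j\}$, from left to right, into straight lines $L_0,\dots,L_r$.

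Near $q_j$, $F$ is a constant plus $(z-q_j)^{\epsilon_j\theta_j}$ times a nonvanishing holomorphic function. Since $\sum w_j-2m=\lambda-1$, we can choose the primitive so that near $\infty$ it is $z^\lambda$ times such a function. So $F$ develops a polygon with angles $\pi(\theta_1,\dots,\theta_r,\lambda)$. Its last corner lies over $\infty$, and $L_0\cap L_r=\{0,\infty\}$. None of $\theta_1,\dots,\theta_r,\lambda$ is an integer, so consecutive lines are transverse.

Let $N_j=(0,b_j,c_j)$ represent $L_j$, and put $k_0=k_n$. For small $\tau>0$ we find, successively for $j=0,\dots,r$, vectors $N_j^\tau=(a,b,c)$ tending to $N_j$ as $\tau\to0$, with
\[
\langle N_j^\tau,N_j^\tau\rangle=1,\qquad a+\tau^2c=2\tau k_j,\qquad\langle N_{j-1}^\tau,N_j^\tau\rangle=-\cos\pi\theta_j .
\]
The last equation is omitted for $j=0$. The implicit function theorem applies because $b_{j-1}$ and $b_j$ are independent over $\R$.

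By transversality and Lemma \ref{lmD}(1), these circles bound a polygon with angles $\pi(\theta_1,\dots,\theta_r,\lambda_\tau)$, where $\lambda_\tau\to\lambda$. Compose its developing map with $w\mapsto\tau w$, and call the resulting polygon $Q_\tau$. The dilation sends $(a,b,c)$ to $(a/\tau,b,\tau c)$. By \eqref{curv}, the sides of $Q_\tau$ have curvatures exactly $k_0,\dots,k_r$.

Let $B_\tau$ be the bigon of angle $\pi\lambda_\tau$ obtained by continuing the last corner of $Q_\tau$ to the second intersection point $O_\tau$ of its two circles. Before the dilation, the sector at this corner had a size independent of $\tau$, and the second intersection point was near $0$. Hence a neighborhood $E_\tau$ of the last corner of $Q_\tau$ is isometric to $B_\tau\setminus U_\tau$, where $U_\tau$ is a half-disk neighborhood of $O_\tau$ of diameter $O(\tau)$.

By Lemma \ref{lmD}(2), deform $P$ to a non-coaxial polygon $P_\tau$ in which only the angle $\pi\lambda$ is changed, to $\pi\lambda_\tau$. This corner of $P_\tau$ and the corner $O_\tau$ of $B_\tau$ have the same angle, the same incoming curvature $k_n$ and the same outgoing curvature $k_r$. So they have isometric neighborhoods of a fixed radius.

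For small $\tau$, remove the copy of $U_\tau$ from $P_\tau$ and insert $Q_\tau\setminus E_\tau$. The metrics and the boundary circles agree on a collar of the cut. The result has angles $\pi\theta$ and curvatures $k$. It is not coaxial, since its circles include those of $P_\tau$.
\end{proof}

\section{A priori estimates}

\begin{prop}\label{propA}
Fix $\theta$ and the corners, and suppose that no $\rho_\epsilon$ is a nonnegative integer. Then, for $k$ in a bounded set, the solutions of \eqref{P} are uniformly bounded after subtracting a fixed function with the prescribed logarithmic singularities.
\end{prop}

\begin{proof}
Take a sequence of solutions, and drop the index. The boundary condition reads $\partial_th=k_j/\sqrt2$. Let $\Omega_r$ be the closed half plane with half disks of a small fixed radius $r$ removed around all corners. Put $M=\max_{\Omega_r}h$. Since the Wronskian is fixed, Cauchy's estimates give $M\ge c>0$.

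{\bf Step 1.} We claim that $h\le CM$ on $\Omega_{r/2}$. At a corner $p_j=0$, the function $\hat h=|z|^{\theta_j-1}h$ is bounded and subharmonic, and $|\partial_t\hat h|\le C|z|^{\theta_j-1}$ on the boundary. Fix $0<\beta<\min\{1,\theta_j\}$. The harmonic function $b=\operatorname{Re}(-iz)^\beta$ satisfies $\partial_tb=\beta\sin(\pi\beta/2)|z|^{\beta-1}$ on both sides of $0$.

For a large fixed $C$ and any $\delta>0$, the function $\hat h+Cb+\delta\ln|z|$ therefore has positive $t$-derivative on the straight boundary of the half disk. It tends to $-\infty$ at $0$, so its maximum lies on the semicircle. Letting $\delta\to0$ proves the claim.

{\bf Step 2.} Continue $y_1,y_2$ analytically across a side, and let $h$ still denote $|y_1|^2+|y_2|^2$. Then $f(\bar z)$ is the inverse of $f(z)$ in a circle of bounded curvature. Such inversions are uniformly bi-Lipschitz on $\S^2$, so $h(\bar z)\le Ch(z)$.

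Consequently $y_1/\sqrt M$ and $y_2/\sqrt M$ are bounded on a full disk of fixed radius around the maximum point of $h$ in $\Omega_r$. By Lemma \ref{lmN}, $S$ is bounded on a smaller disk. It lies in a fixed finite-dimensional space of rational functions, so it converges along a subsequence.

{\bf Step 3.} Suppose $M\to\infty$. The Wronskian of $y_1/\sqrt M$ and $y_2/\sqrt M$ tends to zero, so a subsequence of $h/M$ converges to $|y|^2$, where $y\not\equiv0$ solves the limiting equation. On every side $\partial_t|y|^2=0$, so $y$ is a constant multiple of a real function there. Hence $|y|^2$ extends evenly and is single valued.

Lemma \ref{lmE} gives \eqref{flat} with $s_j=\epsilon_j\theta_j$. This says that $\rho_\epsilon$ is a nonnegative integer, contrary to the hypothesis. So $M$ is bounded, and $(y_1,y_2)$ converges along a subsequence to an independent pair. Lemma \ref{lmS} gives the bound up to the corners.
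\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lmS}, equation \eqref{ode} is \eqref{hyp}. So $f=M\circ f_0$ for a M\"obius map $M$. Since \eqref{hyp} is real, $f_0$ maps the three sides into circles $N_1,N_2,N_3$, and their Gram matrix is $G$. By Lemma \ref{lmS} and \eqref{curv}, every $M$ gives a solution, with
\[
k_j=\langle N_j,e\rangle,\qquad e=M^{-1}e_0 .
\]
Two maps $M$ give the same solution exactly when they give the same $e$. The vector $e$ ranges over the sheet of $\langle e,e\rangle=-1$ that contains $e_0$.

Let $E$ be the span of the $N_j$. If $\det G\ne0$, write $e=e'+\tau e''$, where $e'\in E$ and $e''$ is a unit normal to $E$. Then $k\mapsto e'$ is a linear isomorphism, and $\langle e',e'\rangle=k^TG^{-1}k$.

If $\det G>0$, then $E$ is spacelike and $e''$ is timelike. Exactly one $\tau$ puts $e$ on the required sheet.

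If $\det G<0$, then $e''$ is spacelike. We need $k^TG^{-1}k=-1-\tau^2$, with $e'$ in the same half of the light cone as $e_0$. This gives (2).

If $\det G=0$, a nontrivial combination $\sum a_jN_j$ is zero or lightlike. Then $\sum a_jk_j$ vanishes for all solutions or has a fixed sign, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Clearly (1) implies (2).

\emph{(3) implies (1).} A triple with $D>0$ is realized for all curvatures by Theorem \ref{thm2}. These triangles are not coaxial. Otherwise a nontrivial combination of the $N_j$ would be a multiple of $e_0$, although $G$ is positive definite. We now undo the moves one at a time by Proposition \ref{propS}.

\emph{(2) implies (3).} Define the \emph{weight} of a diagram as the sum of $\deg V-2$ over its round vertices. The same sum over all inner vertices is $n-2$. By (D1) and (D2), round vertices are never adjacent. So every nontrivial diagram has weight less than $n-2$.

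Given a round vertex, we may substitute for it any diagram for its vector of labels. The labels on its edges then stay the same or become negative, so (D1) is preserved. If the inserted diagram is nontrivial, the weight strictly decreases.

By (2) and Lemma \ref{lmR}, $\theta$ has a diagram. Choose one of least weight, and among these one with the fewest edges.

{\bf Claim 1.} \emph{Every edge between flat vertices has $s=s'<0$.}

Otherwise $s+s'=0$. Contract the edge. The sum in \eqref{flat} at the new vertex is the sum of the two old sums plus $2$, so (D3) holds. The weight is unchanged and there are fewer edges, a contradiction.

It follows that a flat vertex has a negative label on each of its inner edges.

{\bf Claim 2.} \emph{There is exactly one round vertex.}

There is at least one by Lemma \ref{lmR}. If there are more, choose a path between two of them whose intermediate vertices are all flat. Let $\lambda_0,\dots,\lambda_r$, with $r\ge1$, be the absolute values of the labels along the path. Replace $\lambda_j$ by $\lambda_j+(-1)^j\tau$, keeping all signs.

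At each intermediate vertex both affected labels are negative, so (D3) is preserved. By Lemma \ref{lmD}(2), (D2) holds at the two ends for small $\tau$. Let $[0,\tau_0)$ be the largest interval on which all the modified absolute values are positive and (D2) holds. Then $0<\tau_0\le\lambda_1$.

Let $\tau\uparrow\tau_0$, and apply Proposition \ref{propL} to the polygons at the two ends. Substituting the two limit diagrams gives a diagram for $\theta$ with the parameter value $\tau_0$. By minimality of the weight, both limit diagrams are trivial. So (D2) holds at $\tau_0$, and the first and last edges of the path have nonzero labels.

The diagram at $\tau_0$ is again minimal, so by Claim 1 the other labels on the path are nonzero too. Lemma \ref{lmD}(2) now extends the interval beyond $\tau_0$. This contradiction proves Claim 2.

Root the tree at its round vertex. At a flat vertex, the edge toward the root has a label $-\lambda<0$. If $s_1,\dots,s_r$ are the other labels, (D3) reads
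\[
\lambda=s_1+\dots+s_r-(r-1)-2m,\qquad m\ge0 .
\]
This is a move on the consecutive entries $|s_1|,\dots,|s_r|$. Proceeding from the leaves to the root, we obtain a sequence of moves from $\theta$ to the vector of labels at the root. That vector is therefore generic.

If it had four or more entries, Proposition \ref{propG} would provide a nontrivial diagram to substitute, contradicting minimality. So it is the triple of a non-coaxial geodesic triangle. For this triangle, $G$ is the Gram matrix of the independent vectors $\nu_1,\nu_2,\nu_3$. Hence $D>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $d(\theta)\neq0$, we have $\rho>0$. Let $g_0$ be the round metric of area one on $\S^2$, with Green function $\mathcal G$. Put
\[
W=\exp\Big(-4\pi\sum_j(\theta_j-1)\mathcal G(\cdot,p_j)\Big),\qquad e^u|dz|^2=We^vg_0 .
\]
On the hemisphere $H=\overline{\R^2_+}\cup\{\infty\}$, with outer normal $\mathbf n$, problem \eqref{P} becomes
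\[
-\Delta_{g_0}v=We^v-8\pi\rho,\qquad\partial_{\mathbf n}v=\sqrt2\,k_jW^{1/2}e^{v/2}\ \text{ on }\Gamma_j .
\]
For some $q>1$ we have $W\in L^q(H)$ and $W^{1/2}\in L^q(\partial H)$. Inverting $1-\Delta_{g_0}$ with Neumann data, we can therefore write the problem as $v=T_kv$, with $T_k$ compact on $C^0(H)$ and continuous in $k$. By Proposition \ref{propA}, the Leray--Schauder degree of $I-T_k$ on large balls is defined and independent of $k$.

The map $T_0$ is the restriction to even functions of the analogous map $T$ on $C^0(\S^2)$, and $T$ commutes with the reflection. The mean value of $v$ is determined by the strictly monotone equation $\int_{\S^2}We^v=8\pi\rho$. Eliminating it identifies the degree of $I-T$, up to sign, with that of the mean field equation
\[
-\Delta_{g_0}v=8\pi\rho\Big(\frac{We^v}{\int We^v}-1\Big),\qquad\int v=0 .
\]
The theorem of Chen and Lin \cite{CL} on $\S^2$ states the following. Suppose $\rho$ is not of the form $m+\sum_{j\in A}\theta_j$ with an integer $m\ge0$ and $A\subset\{1,\dots,n\}$. Then the solutions of this equation are bounded, and its degree is the sum of the coefficients of the powers $x^a$, $a<\rho$, in
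\[
(1-x)^{2-n}\prod_{j=1}^n(1-x^{\theta_j}).
\]
We have $\rho-\sum_{j\in A}\theta_j=\rho_\epsilon$ when $A=\{j:\epsilon_j=-1\}$. So the hypothesis of that theorem holds, and the sum equals $d(\theta)$.

Finally, the degree of a map commuting with a linear involution is congruent modulo $2$ to the degree of its restriction to the fixed subspace; see \cite{IV}. Indeed, after an equivariant perturbation the remaining zeros are nondegenerate and come in pairs. Hence $I-T_0$ has odd degree. So does $I-T_k$ for every $k$, and $T_k$ has a fixed point.
\end{proof}

\begin{thebibliography}{MP2}
\bibitem[BR]{BR} L. Battaglia and F. J. Reyes-S\'anchez, Prescribing curvatures on surfaces with conical singularities and corners, arXiv:2502.15976.
\bibitem[CMS]{CMS} L. Cantini, P. Menotti and D. Seminara, Proof of Polyakov conjecture for general elliptic singularities, Phys. Lett. B 517 (2001), 203--209.
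\bibitem[CL]{CL} C.-C. Chen and C.-S. Lin, Mean field equation of Liouville type with singular data: topological degree, Comm. Pure Appl. Math. 68 (2015), 887--947.
\bibitem[E1]{E1} A. Eremenko, Metrics of positive curvature with conic singularities on the sphere, Proc. Amer. Math. Soc. 132 (2004), 3349--3355.
\bibitem[E2]{E2} A. Eremenko, Co-axial monodromy, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020), 619--634.
\bibitem[EGT]{EGT} A. Eremenko, A. Gabrielov and V. Tarasov, Spherical quadrilaterals with three non-integer angles, arXiv:1504.02928.
\bibitem[Ga]{Ga} A. Gabrielov, Classification of generic spherical quadrilaterals, arXiv:2008.07999.
\bibitem[GJM]{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, The geometric Neumann problem for the Liouville equation, Calc. Var. Partial Differential Equations 44 (2012), 577--599.
\bibitem[Gr]{Gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985), 307--347.
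\bibitem[IV]{IV} J. Ize and A. Vignoli, Equivariant Degree Theory, de Gruyter, Berlin, 2003.
\bibitem[JWZ]{JWZ} J. Jost, G. Wang and C. Zhou, Metrics of constant curvature on a Riemann surface with two corners on the boundary, arXiv:0712.3162.
\bibitem[Kn]{Kn} F. Knudsen, The projectivity of the moduli space of stable curves II, Math. Scand. 52 (1983), 161--199.
\bibitem[Lu]{Lu} F. Luo, Monodromy groups of projective structures on punctured surfaces, Invent. Math. 111 (1993), 541--555.
\bibitem[LT]{LT} F. Luo and G. Tian, Liouville equation and spherical convex polytopes, Proc. Amer. Math. Soc. 116 (1992), 1119--1129.
\bibitem[MP1]{MP1} G. Mondello and D. Panov, Spherical metrics with conical singularities on a 2-sphere: angle constraints, Int. Math. Res. Not. (2016), 4937--4995.
\bibitem[MP2]{MP2} G. Mondello and D. Panov, Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components, Geom. Funct. Anal. 29 (2019), 1110--1193.
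\bibitem[TZ]{TZ} L. Takhtajan and P. Zograf, Hyperbolic 2-spheres with conical singularities, accessory parameters and K\"ahler metrics on $\mathcal M_{0,n}$, Trans. Amer. Math. Soc. 355 (2003), 1857--1867.
\bibitem[T]{T} M. Troyanov, Metrics of constant curvature on a sphere with two conical singularities, Lecture Notes in Math. 1410, Springer, 1989, 296--306.
\bibitem[UY]{UY} M. Umehara and K. Yamada, Metrics of constant curvature 1 with three conical singularities on the 2-sphere, Illinois J. Math. 44 (2000), 72--94.
\end{thebibliography}
\end{document}
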